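\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title{The backward $\lambda$-Lemma from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weber's backward $\lambda$-Lemma concerns the heat flow on the loop space
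of a closed Riemannian manifold near a hyperbolic fixed point. It says that
the preimages of a disk transverse to the unstable manifold are graphs which
converge exponentially to the stable manifold. We give a short proof of this
theorem and of the accompanying $L^2$ estimates for the linearized graph maps.
Apart from the short time theory of the ordinary Cauchy problem, it uses one
differential inequality for an indefinite quadratic form and the inverse
function theorem. The proof also shows that the graphs depend smoothly on all
variables, including time, and it improves the rate of convergence.
\end{abstract}

\section{Introduction and main results}

Let $M$ be a closed Riemannian manifold with Levi-Civita connection $\nabla$,
let $S^1=\R/\mathbb Z$, and let $V\in C^\infty(S^1\times M)$.
On the \textbf{loop space} $\Lambda M=W^{1,2}(S^1,M)$ consider the
\textbf{action}
\[
  \Ss_V(\gamma)=\int_0^1\Bigl(\tfrac12|\p_t\gamma|^2-V_t(\gamma)\Bigr)\,dt .
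\]
Its downward $L^2$ gradient equation is the \textbf{heat equation}
\begin{equation}\label{eq:heat}
  \p_su-\nabla_t\p_tu-\operatorname{grad}V_t(u)=0 ,
\end{equation}
which generates a continuous semi-flow
$\varphi:[0,\infty)\times\Lambda M\to\Lambda M$, the \textbf{heat flow}.

Fix a nondegenerate critical point $x$ of $\Ss_V$ and set
$X=W^{1,2}(S^1,x^*TM)$. The linearization at $x$ of the $L^2$ gradient is the
\textbf{Jacobi operator}
\[
  A\xi=-\nabla_t\nabla_t\xi-R^\nabla(\xi,\p_tx)\p_tx
       -\nabla_\xi\operatorname{grad}V_t(x),
\]
where $R^\nabla$ is the curvature tensor.
It is self-adjoint on $L^2$ and bounded below, with compact resolvent and smooth
eigenfunctions. Nondegeneracy means that the distance $d$ from $0$ to the
spectrum is positive. The eigenfunctions with negative eigenvalues span a space
$X^-\subset C^\infty$ of finite dimension $k$, the Morse index.
Let $X^+$ be its $L^2$ orthogonal complement in $X$. We write $\pi_\pm$ for
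the projections of $X=X^-\oplus X^+$ and abbreviate $z_\pm=\pi_\pm z$.
We assume $k\ge1$, since for $k=0$ the $\lambda$-Lemma is void.

The unstable manifold $W^u(x)$ is a smooth embedded $k$-dimensional submanifold
of $\Lambda M$, tangent to $X^-$ at $x$; see~\cite[Thm.~7.1]{WeberMorse}.
Each point $\gamma\in W^u(x)$ has a past $\varphi_{-s}\gamma\in W^u(x)$ which
tends to $x$ as $s\to\infty$. A general loop has no past, so a disk transverse
to $W^u(x)$ can only be moved backward by taking preimages.

\subsection{Some history}

The $\lambda$-Lemma is due to Palis~\cite{Palis}. For inclination lemmas for
maps in Banach spaces see Hale and Lin~\cite{HaleLin} and Walther~\cite{Walther}.
The theorems below were proved by Weber~\cite{Weber}, who applied them to the
Morse theory of the heat flow~\cite{WeberFol} and carried his method over to
finite dimensions~\cite{WeberContr}. He solves a \textbf{mixed Cauchy problem},
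in which the stable part of a flow line is prescribed at time $0$ and the
unstable part at time $T$. This boundary value problem goes back to
Shilnikov~\cite{Shilnikov}. It was used for $\lambda$-Lemmas by Deng~\cite{Deng}
and for parabolic equations by Chow and Deng~\cite{ChowDeng}.
In~\cite{Weber} it is rewritten as an integral equation and solved by a
contraction on a weighted path space. Regularity in $T$, convergence of the
graphs, and convergence of their derivatives then each require their own series
of singular integral estimates.

We keep the mixed Cauchy problem, but treat it as a shooting problem for the
finite dimensional unknown $z_-$. It is controlled by the monotonicity of
$\norm{w_-}_2^2-\norm{w_+}_2^2$ along differences $w$ of flow lines.
This idea is borrowed from the cone method for invariant manifolds; see
Mallet-Paret and Sell~\cite{MS} and Zgliczy\'nski~\cite{Z}.
Closest to our argument is the construction of inertial manifolds
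in~\cite[\S2.7]{Zelik}, as limits of solutions of a boundary value problem on
long intervals. Our Lemma~\ref{le:energy} is a version of the strong cone
condition in differential form of Kostianko and Zelik~\cite{KZ}.
In~\cite[\S2.7]{Zelik} the nonlinearity is globally Lipschitz on the space
carrying the quadratic form, whereas ours is not even defined on $L^2$.
What makes the method work here is that the derivative of the form controls the
full $W^{1,2}$ norm. This absorbs the nonlinearity and keeps flow lines inside
the chart.

\subsection{Main results}

Near $x$ the manifold $W^u(x)$ is the image under $\exp_x$ of the graph of a
smooth map $h$ from a neighborhood of $0$ in $X^-$ to $X^+$, with $h(0)=0$ and
$dh(0)=0$. As in~\cite{Weber} we use coordinates in which $W^u(x)$ is flat,
namely
\[
  \Phi(z)=\exp_x\bigl(z+h(z_-)\bigr).
\]
Closed balls about $0$ in $X$ and $X^+$ are denoted by $\Bb_\rho$ and
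$\Bb^+_\rho$, and $\Ss=\Ss_V\circ\Phi$. For small $\eps>0$ the
\textbf{descending disk} $W^u_\eps\subset X^-$ represents
$W^u(x)\cap\{\Ss_V>\Ss_V(x)-\eps\}$. By the Morse lemma these disks shrink to
$0$ as $\eps\to0$, and the boundary $S^u_\eps$ is a smooth sphere.

\begin{hypothesis}[Local setup]\label{hyp}
(a) The chart domain is $\Uu=W^u\times\Oo^+$, where $W^u\subset X^-$ is a
descending disk and $\Oo^+\subset X^+$ is an open ball about $0$. Both are so
small that $\Uu$ lies in the ball $\Bb_R$ of Lemma~\ref{le:flow}, whose radius
depends only on $M$, $V$, $x$; cf.\ Remark~\ref{rem:size}.
By $\phi$ we denote the heat flow in the chart $\Phi$. Thus $\phi_sz$ is defined
as long as the flow line of $z$ stays in $\Uu$.

(b) The numbers $\rho_0,\eps,\varkappa>0$ are such that
$\Bb_{\rho_0}\subset\Uu$ and $\Bb_{\rho_0}$ contains $W^u_\eps$ and
$\Dd=S^u_\eps\times\Bb^+_\varkappa$. We set
$\Dd_\gamma=\{\gamma\}\times\Bb^+_\varkappa$ and fix $\mu\in(0,d)$.
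\end{hypothesis}

The \textbf{local stable manifold} $W^s(0,\Uu)$ is the set of points whose flow
line stays in $\Uu$ for all $s\ge0$ and converges to $0$.

\begin{theorem}[Backward $\lambda$-Lemma]\label{thm:lambda}
Under Hypothesis~\ref{hyp} there are a ball $\Bb^+=\Bb^+_r$, with $r>0$
independent of $\eps,\varkappa,\mu$, a time $T_0>0$, and a smooth and Lipschitz
continuous map
\[
  \Gg:(T_0,\infty)\times S^u_\eps\times\Bb^+\to W^u\times\Bb^+\subset\Uu,
  \qquad
  (T,\gamma,z_+)\mapsto\Gg^T_\gamma(z_+)=\bigl(G^T_\gamma(z_+),z_+\bigr),
\]
such that the following holds for all $T>T_0$ and $\gamma\in S^u_\eps$.
\begin{enumerate}
\item[\rm(i)] The map $\Gg^T_\gamma$ is bi-Lipschitz and a diffeomorphism onto
its image, and $\Gg^T_\gamma(0)=\phi_{-T}\gamma$.
\item[\rm(ii)]
$\Gg^T_\gamma(\Bb^+)={\phi_T}^{-1}\Dd_\gamma\cap(X^-\times\Bb^+)$.
\item[\rm(iii)] Over each $z_+\in\Bb^+$ lies exactly one point $\Gg^\infty(z_+)$
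of $W^s(0,\Uu)$, and
\[
  \norm{\Gg^T_\gamma(z_+)-\Gg^\infty(z_+)}_{C^1(S^1)}\le\rho_0\,e^{-T\mu/2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniform $C^1$ convergence]\label{thm:C1}
The map $\Gg^\infty$ is of class $C^1$. The operators $d\Gg^T_\gamma(z_+)$ and
$d\Gg^\infty(z_+)$ extend boundedly to the $L^2$ completions, and $T_0$ can be
chosen such that
\[
  \norm{d\Gg^T_\gamma(z_+)v}_2\le\sqrt2\,\norm{v}_2,\qquad
  \norm{d\Gg^T_\gamma(z_+)v-d\Gg^\infty(z_+)v}_2\le e^{-T\mu/2}\norm{v}_2
\]
for all $T>T_0$, $\gamma\in S^u_\eps$, $z_+\in\Bb^+$, and all $v$ in the $L^2$
closure of $X^+$.
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of~\cite{Weber}, where $\Gg$ is of
class $C^1$, the exponent is $\mu/16$, and the constant $\sqrt2$ is $2$.
The stable manifold theorem is not assumed: the graph map $\Gg^\infty$ is
constructed in the proof.
\end{remark}

\subsection{Outlook}

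The proofs in Section~\ref{sec:proofs} use very little about loops. They apply
to semi-flows which satisfy Lemma~\ref{le:flow} for an invertible self-adjoint
operator $A$ with finite dimensional negative eigenspace. Self-adjointness is
used in Lemma~\ref{le:energy}; the contraction method does not need it.

\section{Toolbox}

Throughout $\theta:=d/2$. The letter $C$ stands for positive constants which
depend only on $M$, $V$, $x$ and may change from line to line. A dot means $d/ds$.

\subsection{Norms and splitting}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing. Set
\[
  \norm{\xi}_A:=\bigl\lVert\,|A|^{1/2}\xi\bigr\rVert_2,\qquad J:=\pi_--\pi_+ .
\]
Expansion in eigenfunctions gives, for $\xi\in X$,
\begin{equation}\label{eq:J}
  d\norm{\xi}_2^2\le\norm{\xi}_A^2,\qquad
  \norm{J\xi}_A=\norm{\xi}_A,\qquad
  -\langle A\xi,J\xi\rangle=\norm{\xi}_A^2 .
\end{equation}
Since $|A|=A-2A\pi_-$ differs from $-\nabla_t\nabla_t$ by an $L^2$ bounded
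operator, $\norm{\cdot}_A$ is equivalent to the $W^{1,2}$ norm $\norm{\cdot}_X$.
Let $\norm{\cdot}_*$ be the norm on $X^*=W^{-1,2}$ dual to $\norm{\cdot}_A$.
Then $A:X\to X^*$ is an isometry, and $\pi_-$ extends to a bounded map
$X^*\to X^-$. On the finite dimensional space $X^-$ all norms are equivalent.

\subsection{Local semi-flow}

We use the following standard facts on the ordinary Cauchy problem; see
Henry~\cite[\S\S3.3--3.4]{Henry}, in particular Theorem~3.4.4 and its
corollaries. Let $A$ be sectorial on a Banach space $E$, let $0\le\alpha<1$, and
let $f_0$ be a smooth map from an open subset of the fractional power space
$E^\alpha$ to $E$. Then $\dot\zeta+A\zeta=f_0(\zeta)$ defines a continuous local
semi-flow in $E^\alpha$ whose flow lines obey the variation of constants formula.
The map $(s,\zeta(0))\mapsto\zeta(s)\in E^\alpha$ is smooth for $s>0$.
Its derivative with respect to $\zeta(0)$, in any fixed direction, solves the
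linearized equation and is continuous in $E^\alpha$ up to $s=0$.

\begin{lemma}\label{le:flow}
There are $R>0$ and $L\ge1$ such that $\Phi$ is a chart near $\Bb_R$ and the
following holds for the heat flow $\phi$ on any open set $\Uu\subset\Bb_R$.
\begin{enumerate}
\item[\rm(a)] Flow lines solve $\dot\xi+A\xi=f(\xi)$, where $f:\Bb_R\to X^*$ is
smooth, $f(0)=0$, the derivative $df$ is Lipschitz continuous, and
$\norm{df(z)v}_*\le\frac14\norm{v}_A$.
\item[\rm(b)] The set
$\Omega:=\{(T,z)\mid T>0,\ \phi_sz\in\Uu\text{ for all }s\in[0,T]\}$
is open, and $\phi$ is smooth on $\Omega$. For $(T,z)\in\Omega$ and $v\in X$ the
path $w(s)=d\phi_s(z)v$ lies in $C^0([0,T],X)$ and solves
$\dot w+Aw=df(\phi_sz)w$.
\item[\rm(c)] $\norm{\phi_sz-\phi_s\tilde z}_X\le L\norm{z-\tilde z}_X$ whenever
$s\in[0,1]$ and the left side is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
We start in the exponential chart. By the chain rule, for $u=\exp_x\zeta$
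equation~\eqref{eq:heat} becomes $\dot\zeta=F(\zeta)$, where
\[
  F(\zeta)=-(d\exp_x(\zeta))^{-1}\operatorname{grad}\Ss_V(\exp_x\zeta)
  =-A\zeta+f_0(\zeta)
\]
and
\[
  f_0(\zeta)=a_0(t,\zeta)+a_1(t,\zeta)\nabla_t\zeta
             +a_2(t,\zeta)(\nabla_t\zeta,\nabla_t\zeta)
\]
with smooth coefficients $a_i$. The maps $\zeta\mapsto a_i(\cdot,\zeta)$ are
smooth from a neighborhood of $0$ in $C^0$ to $C^0$. Moreover $X\subset C^0$, and
multiplication $C^0\times L^2\times L^2\to L^1$ is bounded. So $f_0$ is smooth
from a neighborhood of $0$ in $X$ to $L^1$. Since the gradient vanishes at $x$
and has linearization $A$ there, $f_0(0)=0$ and $df_0(0)=0$.

On $E=W^{-3/4,2}$, normed by $\norm{\,|A|^{-3/8}\cdot}_2$, the operator $A$ is
self-adjoint and bounded below, hence sectorial. We have $E^{7/8}=X$, and
$L^1\subset E$ because $W^{3/4,2}\subset C^0$. The facts quoted above give~(b).
By the spectral theorem there is $c\ge1$ with
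$\norm{e^{-sA}}_{\Ll(X)}\le c$ and $\norm{e^{-sA}}_{\Ll(E,X)}\le cs^{-7/8}$ for
$0<s\le1$. On a small ball $f_0$ has Lipschitz constant at most $1/(16c)$ as a
map to $E$. For two flow lines in this ball and $s\le1$, variation of constants
shows that $m=\max_{[0,s]}\norm{\zeta-\tilde\zeta}_X$ satisfies
$m\le c\norm{\zeta(0)-\tilde\zeta(0)}_X+m/2$. This gives~(c).

The change of coordinates $\zeta=\xi+h(\xi_-)$ has inverse
$\xi=\zeta-h(\zeta_-)$. Near $0$ it is a bi-Lipschitz diffeomorphism, so it
preserves (b) and~(c), up to the value of $L$. The equation turns into
\[
  \dot\xi=\bigl(1-dh(\xi_-)\pi_-\bigr)F\bigl(\xi+h(\xi_-)\bigr)=:-A\xi+f(\xi).
\]
Here $f$ is smooth with values in $X^*$, and $f(0)=0$, $df(0)=0$ because
$F(0)=0$, $h(0)=0$, $dh(0)=0$. Continuity of $df$ and $d^2f$ at $0$ gives~(a)
for small $R$.
\end{proof}

By a \textbf{variation} on $[0,T]$ we mean either the difference of two flow
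lines $[0,T]\to\Uu$ or a path $s\mapsto d\phi_s(z)v$ with $(T,z)\in\Omega$.
By Lemma~\ref{le:flow} and convexity of $\Bb_R$, every variation $w$ satisfies
\begin{equation}\label{eq:var}
  \norm{\dot w+Aw}_*\le\tfrac14\norm{w}_A,
  \qquad
  \norm{w(s)}_X\le L\norm{w(\sigma)}_X\quad\text{for }\sigma\le s\le\sigma+1 .
\end{equation}
Squaring the second inequality and integrating over $\sigma$ we get
\begin{equation}\label{eq:mean}
  \norm{w(s)}_X^2\le L^2\int_{s-1}^s\norm{w(\sigma)}_X^2\,d\sigma
  \qquad\text{for }s\in[1,T].
\end{equation}

\subsection{The energy inequality}

\begin{lemma}\label{le:energy}
Let $w\in C^0([0,T],X)\cap C^1((0,T],X)$ satisfy
$\norm{\dot w+Aw}_*\le\frac14\norm{w}_A+g$ for a continuous function
$g:[0,T]\to[0,\infty)$. Then for $|\nu|\le\theta$
\[
  \norm{w_-(0)}_2^2+\frac14\int_0^Te^{2\nu s}\norm{w}_A^2\,ds
  \le\norm{w_+(0)}_2^2+e^{2\nu T}\norm{w_-(T)}_2^2
     +4\int_0^Te^{2\nu s}g^2\,ds .
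\]
\end{lemma}

\begin{proof}
Set $Q:=\langle w,Jw\rangle=\norm{w_-}_2^2-\norm{w_+}_2^2$. By~\eqref{eq:J} we
have $|2\nu Q|\le d\norm{w}_2^2\le\norm{w}_A^2$ and
\[
  \dot Q=2\norm{w}_A^2+2\langle\dot w+Aw,Jw\rangle
  \ge\tfrac32\norm{w}_A^2-2g\norm{w}_A .
\]
Therefore
$\dot Q+2\nu Q\ge\frac12\norm{w}_A^2-2g\norm{w}_A\ge\frac14\norm{w}_A^2-4g^2$.
Multiply by $e^{2\nu s}$, integrate over $(0,T]$, and use
$Q(T)\le\norm{w_-(T)}_2^2$.
\end{proof}

\begin{corollary}\label{cor}
There is a constant $C_1$, independent of $T$, such that every variation on
$[0,T]$ satisfies
\[
  \norm{w(s)}_X\le C_1\Bigl(e^{-\nu s}\norm{w_+(0)}_X
                 +e^{\nu(T-s)}\norm{w_-(T)}_X\Bigr)
\]
for all $s\in[0,T]$ and $|\nu|\le\theta$.
\end{corollary}

\begin{proof}
Set $b:=\norm{w_+(0)}_X+e^{\nu T}\norm{w_-(T)}_X$. By Lemma~\ref{le:energy} with
$g=0$ and the equivalence of norms on $X^-$, both $\norm{w(0)}_X^2$ and
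$\int_0^Te^{2\nu s}\norm{w}_X^2\,ds$ are at most $Cb^2$. On an interval of length
one the weight $e^{2\nu s}$ changes by a factor of at most $e^d$. Hence
$e^{2\nu s}\norm{w(s)}_X^2\le Cb^2$, by~\eqref{eq:var} if $s\le1$ and
by~\eqref{eq:mean} if $s\ge1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the backward $\lambda$-Lemma (Theorem~\ref{thm:lambda})}

To solve the mixed Cauchy problem means to invert the smooth map
\[
  \Gamma:\Omega\to\R\times X^-\times X^+,\qquad
  \Gamma(T,z):=\bigl(T,\pi_-\phi_Tz,z_+\bigr).
\]
We apply Corollary~\ref{cor} with $\nu=0$ for uniqueness and regularity, with
$\nu=\theta$ for existence, and with $\nu=-\theta$ for convergence.

\step{1}{The map $\Gamma$ is a diffeomorphism onto an open set, and
$\Gamma^{-1}$ is Lipschitz continuous.}

\begin{proof}
Let $\Gamma(T,z)=(T,q,z_+)$ and
$\Gamma(\tilde T,\tilde z)=(\tilde T,\tilde q,\tilde z_+)$ with $T\le\tilde T$.
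Since $\pi_-(f-A)$ is bounded on $\Bb_R$, we have
$\norm{\pi_-\phi_T\tilde z-\tilde q}_X\le C(\tilde T-T)$.
So Corollary~\ref{cor} with $\nu=0$ gives
\begin{equation}\label{eq:lip}
  \max_{s\in[0,T]}\norm{\phi_sz-\phi_s\tilde z}_X
  \le C\bigl(|T-\tilde T|+\norm{q-\tilde q}_X+\norm{z_+-\tilde z_+}_X\bigr).
\end{equation}
Taking $s=0$ shows that $\Gamma$ is injective with Lipschitz inverse.

Since $\Gamma$ leaves $T$ and $z_+$ unchanged, $d\Gamma(T,z)$ is invertible as
soon as the endomorphism $v\mapsto\pi_-d\phi_T(z)v$ of $X^-$ is. If $v$ lies in
its kernel, the variation $w(s)=d\phi_s(z)v$ has $w_+(0)=0$ and $w_-(T)=0$, so
$v=0$ by Corollary~\ref{cor}. As $\dim X^-<\infty$, the endomorphism is
invertible, and the inverse function theorem applies.
\end{proof}

The set $K:=\Bb_{\rho_0}\cap X^-$ is a compact subset of $\Uu$. Fix $r>0$ so small
that the closed set $N:=K+\Bb_{C_1r}$ lies in $\Uu$, and put $\Bb^+:=\Bb^+_r$.
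By continuity of the heat flow, a uniform limit of flow lines $[0,T]\to N$ is
again a flow line $[0,T]\to N$.

\step{2}{For all $T>0$, $\gamma\in S^u_\eps$, and $z_+\in\Bb^+$ there is a unique
flow line $\xi=\xi^T_{\gamma,z_+}:[0,T]\to\Uu$ with $\xi_+(0)=z_+$ and
$\xi_-(T)=\gamma$. It takes values in $N$ and satisfies}
\begin{equation}\label{eq:track}
  \norm{\xi(s)-\phi_{s-T}\gamma}_X\le C_1re^{-\theta s},\qquad s\in[0,T].
\end{equation}

\begin{proof}
Uniqueness holds by Step~1. Fix $T$ and $\gamma$, and let $I$ be the set of
$z_+\in\Bb^+$ for which $\xi$ exists, that is, for which
$(T,\gamma,z_+)\in\Gamma(\Omega)$. By Step~1 the set $I$ is open in $\Bb^+$.
The flow line $s\mapsto\phi_{s-T}\gamma$ runs in the closure of $W^u_\eps$, hence
in $K\subset X^-$. This shows that $0\in I$.

For $z_+\in I$ the variation $w(s)=\xi(s)-\phi_{s-T}\gamma$ has $w_+(0)=z_+$ and
$w_-(T)=0$. Corollary~\ref{cor} with $\nu=\theta$ gives~\eqref{eq:track}, so
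$\xi$ runs in $N$. If a sequence in $I$ converges, then by~\eqref{eq:lip} the
corresponding flow lines converge uniformly. Their limit is a flow line in $N$
with the limiting boundary values. Thus $I$ is closed, and $I=\Bb^+$ by
connectedness.
\end{proof}

Define $\Gg^T_\gamma(z_+):=\xi^T_{\gamma,z_+}(0)$. Equivalently,
$\bigl(T,\Gg^T_\gamma(z_+)\bigr)=\Gamma^{-1}(T,\gamma,z_+)$.
Choose $T_0\ge1$ with $C_1re^{-\theta T_0}\le\varkappa$. We will enlarge $T_0$
twice below.

\step{3}{The map $\Gg$ is smooth and Lipschitz continuous, takes values in
$W^u\times\Bb^+\subset\Uu$, and satisfies {\rm(i)} and~{\rm(ii)}.}

\begin{proof}
Smoothness and Lipschitz continuity are inherited from $\Gamma^{-1}$. The point
$\Gg^T_\gamma(z_+)$ lies in $\Uu=W^u\times\Oo^+$ and projects to $z_+$, which
gives the claim on the values. The bounded linear map $\pi_+$ inverts
$\Gg^T_\gamma$ on its image, and uniqueness gives
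$\xi^T_{\gamma,0}(s)=\phi_{s-T}\gamma$. This proves~(i).

For $T>T_0$ the vector $\xi^T_{\gamma,z_+}(T)-\gamma$ lies in $X^+$ and has norm
at most $\varkappa$ by~\eqref{eq:track}. So
$\phi_T\Gg^T_\gamma(z_+)\in\Dd_\gamma$. Conversely, if $z_+\in\Bb^+$ and
$\phi_Tz\in\Dd_\gamma$, then $\Gamma(T,z)=(T,\gamma,z_+)$, that is,
$z=\Gg^T_\gamma(z_+)$. This proves~(ii).
\end{proof}

\step{4}{Assertion {\rm(iii)} holds.}

\begin{proof}
Let $\xi,\tilde\xi:[0,T]\to\Uu$ be any two flow lines with
$\xi_+(0)=\tilde\xi_+(0)$. Since $\Uu\subset\Bb_R$, Corollary~\ref{cor} with
$\nu=-\theta$ gives
\begin{equation}\label{eq:conv}
  \norm{\xi(s)-\tilde\xi(s)}_X\le Ce^{-\theta(T-s)},\qquad s\in[0,T].
\end{equation}
Apply this to $\xi^T_{\gamma,z_+}$ and $\xi^{\tilde T}_{\gamma,z_+}$ with
$\tilde T\ge T$. It shows that, as $T\to\infty$, these flow lines converge
uniformly on compact intervals to a flow line $\eta:[0,\infty)\to N$ with
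$\eta_+(0)=z_+$. Letting $T\to\infty$ in~\eqref{eq:track} gives
$\norm{\eta(s)}_X\le C_1re^{-\theta s}$, so $\eta(0)\in W^s(0,\Uu)$.
Letting $T\to\infty$ in~\eqref{eq:conv} shows that no other flow line
$[0,\infty)\to\Uu$ starts over $z_+$. Hence $\Gg^\infty(z_+):=\eta(0)$ is the
only point of $W^s(0,\Uu)$ over $z_+$. In particular, it does not depend on
$\gamma$.

Finally apply~\eqref{eq:conv} at $s=0$ to $\xi^T_{\gamma,z_+}$ and $\eta$.
The difference lies in $X^-$, where all norms are equivalent, so
\[
  \norm{\Gg^T_\gamma(z_+)-\Gg^\infty(z_+)}_{C^1(S^1)}\le Ce^{-\theta T}.
\]
Because $\theta>\mu/2$, this is at most $\rho_0e^{-T\mu/2}$ for $T>T_0$ once
$T_0$ is large enough.
\end{proof}

This proves Theorem~\ref{thm:lambda}.

\subsection{Proof of uniform $C^1$ convergence (Theorem~\ref{thm:C1})}

By density it suffices to consider $v\in X^+$. Fix $\gamma$ and $z_+$, abbreviate
$\xi=\xi^T_{\gamma,z_+}$, and consider the variation
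$y(s):=d\phi_s(\xi(0))\,d\Gg^T_\gamma(z_+)v$. Differentiating the boundary
conditions of $\xi$ with respect to $z_+$ gives
\[
  y(0)=d\Gg^T_\gamma(z_+)v,\qquad y_+(0)=v,\qquad y_-(T)=0 .
\]

\step{I}{$\norm{d\Gg^T_\gamma(z_+)v}_2\le\sqrt2\,\norm{v}_2$.}

\begin{proof}
Lemma~\ref{le:energy} with $\nu=0$ and $g=0$ reads
\begin{equation}\label{eq:y}
  \norm{y_-(0)}_2^2+\frac14\int_0^T\norm{y}_A^2\,ds\le\norm{v}_2^2 .
\end{equation}
Hence $\norm{y(0)}_2^2=\norm{y_-(0)}_2^2+\norm{v}_2^2\le2\norm{v}_2^2$.
\end{proof}

\step{II}{The map $\Gg^\infty$ is of class $C^1$, and
$\norm{d\Gg^T_\gamma(z_+)v-d\Gg^\infty(z_+)v}_2\le Ce^{-\theta T}\norm{v}_2$ for
$T\ge1$.}

\begin{proof}
Let $\tilde\xi$ and $\tilde y$ be the corresponding paths for a time
$\tilde T\ge T$. On $[0,T]$ the difference $w=y-\tilde y$ solves
\[
  \dot w+Aw=df(\xi)w+\bigl(df(\xi)-df(\tilde\xi)\bigr)\tilde y,
  \qquad w_+(0)=0,\qquad w_-(T)=-\tilde y_-(T).
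\]
By Lemma~\ref{le:flow}(a) and~\eqref{eq:conv}, the hypothesis of
Lemma~\ref{le:energy} holds with
$g(s)=Ce^{-\theta(T-s)}\norm{\tilde y(s)}_A$. Apply that lemma with
$\nu=-\theta$, and then use~\eqref{eq:mean} and~\eqref{eq:y} for $\tilde y$:
\[
  \norm{w(0)}_2^2
  \le e^{-2\theta T}\Bigl(\norm{\tilde y_-(T)}_2^2
       +C\int_0^T\norm{\tilde y}_A^2\,ds\Bigr)
  \le Ce^{-2\theta T}\norm{v}_2^2 .
\]
Here $w(0)=dG^T_\gamma(z_+)v-dG^{\tilde T}_\gamma(z_+)v\in X^-$. So the
derivatives $dG^T_\gamma(z_+)$ converge in $\Ll(X^+,X^-)$ as $T\to\infty$,
uniformly in $z_+$. Together with Step~4 this shows that $\Gg^\infty$ is of class
$C^1$ and that $d\Gg^\infty=\lim_{T\to\infty}d\Gg^T_\gamma$.
Now let $\tilde T\to\infty$.
\end{proof}

Enlarging $T_0$ so that $Ce^{-\theta T}\le e^{-T\mu/2}$ for $T>T_0$ completes the
proof of Theorem~\ref{thm:C1}.

\begin{remark}[Size of the chart]\label{rem:size}
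In~\cite{Weber} the smallness conditions are imposed on $\rho_0$ rather than on
$\Uu$. A standard action argument shows that this makes no difference.
Let $W^u_1\times\Oo_1^+\supset\Uu$ be a larger chart domain of the same form, with
$W^u_1$ a relatively compact descending disk. We claim that, for small $\rho_0$
and $r$, every heat flow line $u$ from a point $z\in W^u_1\times\Bb^+_r$ to
$\Bb_{\rho_0}$ stays in $\Uu$. Then the preimage in~(ii) and the stable manifold
in~(iii) may equally be taken in the larger domain.

Choose $a>0$ with $\Bb_a\subset\Uu$. Suppose a flow line $\xi$ starts in
$\Bb_{a/(2L)}$ and reaches $\p\Bb_a$. By Lemma~\ref{le:flow}(c) this takes more
than one unit of time, and $\norm{\xi}_X\ge a/L$ during the last unit before the
first arrival. There
$\frac34\norm{\xi}_A\le\norm{\dot\xi}_*\le C\norm{\p_su}_2$ by
Lemma~\ref{le:flow}(a). The action has derivative $-\norm{\p_su}_2^2$, so it drops
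by at least a constant $\beta(a)>0$. On the other hand, along a flow line as in
the claim the action lies between $\Ss(0)-o(1)$ and
$\Ss(z_-)+o(1)\le\Ss(0)+o(1)$, uniformly as $\rho_0,r\to0$. This forces $z_-$ into
an arbitrarily small descending disk. So for small $\rho_0$ and $r$ we have
$z\in\Bb_{a/(2L)}$, and the total drop is less than $\beta(a)$.
Hence the flow line stays in $\Bb_a$.
\end{remark}

\end{document}
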